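\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[margin=2.5cm, centering]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\frakB}{\mathfrak{B}}
\newcommand{\frakX}{\mathfrak{X}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\discr}{\operatorname{discr}}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ud}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

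\numberwithin{equation}{section}

\title[Christoffel--Darboux kernel via the Poisson kernel]
{Asymptotics of the Christoffel--Darboux kernel in the Stolz class via the Poisson kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorems of \'Swiderski and Trojan on Christoffel functions and on the
sine kernel limit for Jacobi parameters in the Stolz class $\calD_r$, for every $r \geq 1$. The proof follows a single
Poisson kernel along an approximate orbit of the transfer matrices in the upper half-plane. It needs no asymptotic
formula for the orthogonal polynomials.
\end{abstract}

\maketitle

\section{Introduction}
Fix a probability measure $\mu$ on $\RR$ that has moments of all orders and is not carried by a finite set. Its
orthonormal polynomials, taken with positive leading coefficients, obey
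\begin{equation}
	\label{eq:rec}
	\begin{gathered}
	p_0(x) = 1, \qquad a_0 p_1(x) = x - b_0, \\
	a_n p_{n+1}(x) = (x - b_n) p_n(x) - a_{n-1} p_{n-1}(x), \qquad n \geq 1,
	\end{gathered}
\end{equation}
with \emph{Jacobi parameters} $a_n > 0$ and $b_n \in \RR$. Our subject is the behavior for large $n$ of the
\emph{Christoffel--Darboux kernel}
\[
	K_n(x, y) = \sum_{j=0}^n p_j(x) p_j(y).
\]

For regular measures with compact support, the growth of $K_n(x, x)$ was found in \cite{MNT, Totik2000}, and the
scaling limit near the diagonal in \cite{Lubinsky2009, Totik2009}. For exponential weights the two questions are
answered in \cite{IL} and \cite{LL}, respectively. More recently, Eichinger, Luki\'c and Simanek \cite{ELS} used
canonical systems to derive the sine kernel from a local condition on a determinate measure. Their scale is
$K_n(x, x)$ itself, whose growth has to be found separately.

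One may instead prescribe the Jacobi parameters. Under the Carleman condition
\begin{equation}
	\label{eq:carleman}
	\sum_{n=0}^\infty \frac{1}{a_n} = \infty
\end{equation}
they come from exactly one measure $\mu$, and no other measure has the same moments, see
\cite[Theorem 5.10 and Corollary 6.19]{Schmudgen}. This is the setting of \'Swiderski and Trojan \cite{ST}, whose three
main results \cite[Theorems 1.1--1.3]{ST} we reprove here.

We need some terminology. Given $N \in \NN$, the \emph{transfer matrices} are
\[
	B_n(x) =
	\begin{pmatrix}
		0 & 1 \\
		-\frac{a_{n-1}}{a_n} & \frac{x - b_n}{a_n}
	\end{pmatrix},
	\qquad
	X_n(x) = B_{n+N-1}(x) \cdots B_{n+1}(x) B_n(x),
\]
so that $X_n$ sends $(p_{n-1}, p_n)^t$ to $(p_{n+N-1}, p_{n+N})^t$. A bounded sequence $(y_k : k \in \NN)$ in a normed
space is in the \emph{Stolz class} $\calD_r$ (see \cite{Stolz}) when
\[
	\sum_{k=1}^\infty \|\Delta^j y_k\|^{r/j} < \infty \quad\text{for } j = 1, \ldots, r,
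	\qquad\text{where } \Delta y_k = y_{k+1} - y_k.
\]
For continuous maps from a compact set $K$ to $\GL(2, \RR)$, with the supremum norm, the class is written
$\calD_r(K, \GL(2, \RR))$. We put $\discr Y = (\tr Y)^2 - 4 \det Y$. The first theorem concerns one residue class
modulo $N$, and allows both bounded and unbounded parameters.

\begin{theorem}
	\label{thm:A}
	Let $N, r \in \NN$ and $i \in \{0, \ldots, N-1\}$, and let $K$ be a compact interval of positive length. Assume
	that $(X_{kN+i} : k \in \NN)$ lies in $\calD_r(K, \GL(2, \RR))$ and converges on $K$ to a limit $\calX$ with
	$\discr \calX < 0$. Assume also that
	\[
		\lim_{k \to \infty} \frac{a_{(k+1)N+i-1}}{a_{kN+i-1}} = 1
		\qquad\text{and}\qquad
		\sum_{k=1}^\infty \frac{1}{a_{kN+i-1}} = \infty.
	\]
	Then in a neighborhood of $K$ the measure $\mu$ is absolutely continuous, with a positive continuous density
	$\mu'$, and uniformly for $x \in K$,
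	\[
		\lim_{n \to \infty} \bigg( \sum_{k=1}^n \frac{1}{a_{kN+i-1}} \bigg)^{-1} \sum_{k=0}^n p_{kN+i}^2(x)
		=
		\frac{|[\calX(x)]_{2,1}|}{\pi \mu'(x) \sqrt{-\discr \calX(x)}}.
	\]
\end{theorem}

Now take $N$-periodic sequences $\alpha_n > 0$ and $\beta_n \in \RR$, indexed by $n \in \ZZ$. The Jacobi parameters
are called \emph{$N$-periodically modulated} by them when
\begin{equation}
	\label{eq:mod}
	a_n \to \infty, \qquad
	\frac{a_{n-1}}{a_n} - \frac{\alpha_{n-1}}{\alpha_n} \to 0, \qquad
	\frac{b_n}{a_n} - \frac{\beta_n}{\alpha_n} \to 0.
\end{equation}
Let $\frakB_n$ and $\frakX_n$ be the transfer matrices built from $(\alpha_n)$ and $(\beta_n)$, let $\omega'$ be the
density of the equilibrium measure of $\{x \in \RR : |\tr \frakX_0(x)| \leq 2\}$, and let
\[
	\rho_n = \sum_{j=0}^n \frac{\alpha_j}{a_j}.
\]

\begin{theorem}
	\label{thm:B}
	Assume \eqref{eq:carleman}, \eqref{eq:mod} and $|\tr \frakX_0(0)| < 2$. If for some $r \in \NN$ and all
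	$i \in \{0, \ldots, N-1\}$ the sequences
	\[
		\bigg( \frac{a_{kN+i-1}}{a_{kN+i}} : k \in \NN \bigg), \quad
		\bigg( \frac{b_{kN+i}}{a_{kN+i}} : k \in \NN \bigg), \quad
		\bigg( \frac{1}{a_{kN+i}} : k \in \NN \bigg)
	\]
	lie in $\calD_r$, then locally uniformly for $x \in \RR$,
	\[
		\lim_{n \to \infty} \frac{K_n(x, x)}{\rho_n} = \frac{\omega'(0)}{\mu'(x)}.
	\]
\end{theorem}

\begin{theorem}
	\label{thm:C}
	Under the assumptions of Theorem \ref{thm:B}, locally uniformly for $(x, u, v) \in \RR^3$,
	\[
		\lim_{n \to \infty} \frac{1}{\rho_n} K_n \Big( x + \frac{u}{\rho_n}, x + \frac{v}{\rho_n} \Big)
		=
		\frac{\omega'(0)}{\mu'(x)} \sinc \big( (u - v) \pi \omega'(0) \big),
	\]
	where $\sinc t = (\sin t)/t$ and $\sinc 0 = 1$.
\end{theorem}

In \cite{ST}, Theorem \ref{thm:C} is proved for $r = 1$ only. For general $r$ it can also be obtained by combining
Theorem \ref{thm:B} with \cite{ELS}, so what we offer is the proof rather than the statement. The body of \cite{ST} has
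further variants. Two of them are recovered in Remarks \ref{rem:rate} and \ref{rem:periodic}; the periodic blends
studied there are not discussed here.

The argument of \cite{ST} starts from an asymptotic formula for $p_n$ which is the main result of the long article
\cite{ST2020}. That formula rests on iterated diagonalization of the transfer matrices, on Tur\'an determinants, and on
approximation by eventually periodic Jacobi matrices. Theorem \ref{thm:C} requires in addition estimates for two
derivatives of the phases and an analysis of oscillatory sums. We use nothing from \cite{ELS, ST2020, ST}, and work
instead with one function,
\begin{equation}
	\label{eq:w}
	w_n(x; z) = \frac{\Im z}{\pi a_{n-1} |p_n(x) - z p_{n-1}(x)|^2}, \qquad n \geq 1, \quad x \in \RR, \quad \Im z > 0.
\end{equation}
In the variable $z$ it is a multiple of a Poisson kernel, and it is unchanged when $n$ advances and $z$ is moved by the
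transfer matrix. Hence it converges along any sequence of points that is an orbit up to summable errors. We construct
such a sequence from the Stolz condition by polynomial interpolation and Cauchy's estimate. In the variable $x$, the same
function is a probability density that approximates $\mu$, so the limit is $\mu'$. Theorems \ref{thm:A} and
\ref{thm:B} then come from a telescoping sum, and Theorem \ref{thm:C} from the mean value theorem.

Several ingredients are borrowed. The approximation of $\mu$ by $w_n$ is the analogue of Carmona's formula
\cite{Carmona} due to Simon \cite[Theorem 2.1]{Simon2007}, whose averaging argument we follow; for general $z$ see
Lubinsky \cite{Lubinsky2010}. Viewing transfer matrices as isometries of the half-plane is standard, see e.g.
\cite{Remling}. Proposition \ref{prop:density} is a form of the density formula \cite[Theorem B]{ST2020}. The recursion
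in Section \ref{sec:stolz} is of the kind used for slow manifolds \cite{Fraser}, and takes the place of the
diagonalization in \cite{Stolz, ST2020}. Cauchy estimates on shrinking domains are familiar from averaging theory
\cite{Neishtadt}, where Newton interpolation has been used as well \cite{GV}. The phase function of Section
\ref{sec:kernel} is that of de Branges \cite{deBranges}, and the idea of deducing the sine kernel from the diagonal
goes back to Lubinsky \cite{Lubinsky2008}.

Section \ref{sec:def} collects the properties of $w_n$, and Section \ref{sec:stolz} constructs the approximate orbit.
Theorems \ref{thm:A} and \ref{thm:B} are proved in Section \ref{sec:christoffel}, and Theorem \ref{thm:C} in Section
\ref{sec:kernel}.

\subsection*{Notation}
We write $\NN = \{1, 2, \ldots\}$ and $\CC_+ = \{z \in \CC : \Im z > 0\}$. The entries of a matrix $Y$ are denoted by
$[Y]_{j,l}$ or $y_{jl}$. The symbols $O$ and $o$ are uniform in $x$ on the compact interval at hand.

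\section{Definitions and basic properties} \label{sec:def}
The group of real $2 \times 2$ matrices with positive determinant acts on $\CC_+$ by
\[
	Y \cdot z = \frac{y_{21} + y_{22} z}{y_{11} + y_{12} z},
\]
which is the slope of the vector $Y (1, z)^t$. The fixed points of $Y$ solve
\begin{equation}
	\label{eq:fix}
	y_{12} z^2 + (y_{11} - y_{22}) z - y_{21} = 0,
\end{equation}
an equation with discriminant $\discr Y$. Thus if $\discr Y < 0$, then $y_{12} y_{21} < 0$ and $Y$ has exactly one fixed
point $\zeta \in \CC_+$. Since $|\zeta|^2 = |y_{21}/y_{12}|$ and $2 \Im \zeta = \sqrt{-\discr Y}/|y_{12}|$, we have
\begin{equation}
	\label{eq:vieta}
	\frac{|\zeta|^2}{2 \Im \zeta} = \frac{|y_{21}|}{\sqrt{-\discr Y}}.
\end{equation}

Recall that the zeros of $p_n$ are real and simple, that none of them is a zero of $p_{n-1}$, and that
\begin{equation}
	\label{eq:CD}
	(x - y) K_{n-1}(x, y) = a_{n-1} \big( p_n(x) p_{n-1}(y) - p_{n-1}(x) p_n(y) \big).
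\end{equation}
In particular, the function \eqref{eq:w} is positive and continuous.

\begin{lemma}
	\label{lem:w}
	For $n \in \NN$, $x \in \RR$ and $z, z' \in \CC_+$ the following hold.
	\begin{enumerate}[\upshape (a)]
		\item $w_{n+1}(x; B_n(x) \cdot z) = w_n(x; z)$, and hence $w_{n+N}(x; X_n(x) \cdot z) = w_n(x; z)$.
		\item $|\log w_n(x; z) - \log w_n(x; z')| \leq 3 |z - z'| / \min\{\Im z, \Im z'\}$.
		\item Under \eqref{eq:carleman}, for fixed $z$ the measures $w_n(x; z) \ud x$ converge weakly to $\mu$.
	\end{enumerate}
\end{lemma}
\begin{proof}
	(a) The point $\tilde{z} = B_n(x) \cdot z$ equals $(x - b_n - a_{n-1}/z)/a_n$. So, by \eqref{eq:rec},
	\[
		p_{n+1} - \tilde{z} p_n = \frac{a_{n-1}}{a_n z} (p_n - z p_{n-1}),
		\qquad
		\Im \tilde{z} = \frac{a_{n-1}}{a_n |z|^2} \Im z,
	\]
	and it remains to substitute into \eqref{eq:w}.

	(b) Since $|p_n - z p_{n-1}| \geq |p_{n-1}| \Im z$, the gradient of $\log w_n$ in $z$ has length at most $3/\Im z$.

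	(c) By \eqref{eq:CD}, the function $q = p_n/p_{n-1}$ has derivative
	$q'(x) = K_{n-1}(x, x)/(a_{n-1} p_{n-1}^2(x)) > 0$. It therefore maps each of the $n$ intervals into which its poles
	cut $\RR$ bijectively onto $\RR$. For $t \in \RR$, let $x_1, \ldots, x_n$ be the solutions of $q(x) = t$. By
	\eqref{eq:CD} again, $K_{n-1}(x_j, x_l) = 0$ for $j \neq l$, so the $K_{n-1}(\cdot, x_j)$ form an orthogonal basis
	of the polynomials of degree less than $n$ in $L^2(\mu)$. Parseval's identity for two monomials gives the
	quadrature formula
	\[
		\int_\RR x^m \ud \mu(x) = \sum_{j=1}^n \frac{x_j^m}{K_{n-1}(x_j, x_j)}, \qquad 0 \leq m \leq 2n-2.
	\]
	Integrate it in $t$ against the probability density $\Im z/(\pi |t - z|^2)$, and substitute $t = q(x_j)$ in the
	$j$th term. The result is
	\[
		\int_\RR x^m \ud \mu(x) = \int_\RR x^m w_n(x; z) \ud x, \qquad 0 \leq m \leq 2n-2.
	\]
	So each moment of $w_n(x; z) \ud x$ is eventually equal to that of $\mu$. Consequently these probability measures
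	are tight, each $x^m$ is eventually uniformly integrable, and every weak limit point has the moments of $\mu$. By
	\eqref{eq:carleman}, it equals $\mu$.
\end{proof}

\section{Sequences in the Stolz class} \label{sec:stolz}
The Stolz condition is needed only for the next lemma. When $r = 1$, the point $z_k$ constructed below is just the fixed
point of $Y_k$.

\begin{lemma}
	\label{lem:orbit}
	Let $(Y_k) \in \calD_r(K, \GL(2, \RR))$ converge uniformly on a compact set $K$ to $\calX$, where
	$\discr \calX < 0$, and let $\zeta(x) \in \CC_+$ be the fixed point of $\calX(x)$. Then for large $k$ there are
	functions $z_k : K \to \CC_+$ such that $z_k \to \zeta$ uniformly and
	\[
		\sum_k \sup_{x \in K} \big| Y_k(x) \cdot z_k(x) - z_{k+1}(x) \big| < \infty.
	\]
\end{lemma}
\begin{proof}
	For a complex matrix $Y$ and $h \in \CC$, write the equation $Y \cdot z = z + h$ as
	\[
		y_{21} + y_{22} z = (z + h)(y_{11} + y_{12} z).
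	\]
	The pairs $(Y, h)$ for which it is a quadratic with one root in $\CC_+$ and one in $-\CC_+$ form an open set. There
	the root $F(Y, h) \in \CC_+$ is simple, hence holomorphic. This set contains the compact set
	$\calX(K) \times \{0\}$, and $F(\calX, 0) = \zeta$. So there are $\delta \in (0, 1)$ and $L \geq 1$ such that $F$ is
	defined and
	\begin{equation}
		\label{eq:F}
		|F(Y, h)| \leq L, \quad |\partial_h F(Y, h)| \leq L
		\qquad\text{whenever } x \in K, \ \|Y - \calX(x)\| \leq \delta, \ |h| \leq \delta.
	\end{equation}
	We approximate the increments of an orbit by
	\begin{equation}
		\label{eq:iter}
		h_{0,k} = 0, \qquad h_{s+1,k} = F(Y_{k+1}, h_{s,k+1}) - F(Y_k, h_{s,k}), \qquad 0 \leq s < r.
	\end{equation}
	By induction on $s$, the functions $h_{s,k}$ are defined for large $k$ and tend to $0$ uniformly on $K$. Hence
	$z_k = F(Y_k, h_{r-1,k})$ tends uniformly to $\zeta$, and
	\[
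		Y_k \cdot z_k - z_{k+1} = z_k + h_{r-1,k} - z_{k+1} = h_{r-1,k} - h_{r,k}.
	\]
	The positive numbers
	\[
		\epsilon_k = 2^{-k} + \max_{1 \leq j \leq r} \sup_K \|\Delta^j Y_k\|^{1/j}
	\]
	satisfy $\sum_k \epsilon_k^r < \infty$, so it suffices to prove that $h_{r,k} - h_{r-1,k} = O(\epsilon_k^r)$.

	To this end we make the index a complex variable. Put $R = \delta/(3 \epsilon_k)$ and $\kappa = 3^r L/R$, and take
	$k$ so large that $\kappa \leq \delta/2$ and $\sup_K \|Y_k - \calX\| \leq \delta/2$. Then $R \geq 3^r$. Consider the
	discs $D_s = \{t \in \CC : |t| < 3^{-s} R\}$. If $s < r$ and $t \in D_{s+1}$, then the segment $[t, t+1]$ lies in
	$D_s$, at distance at least $3^{-r} R$ from its boundary. Thus, for $g$ holomorphic in $D_s$, Cauchy's estimate gives
	\begin{equation}
		\label{eq:cauchy}
		\sup_{t \in D_{s+1}} |g(t+1) - g(t)| \leq \frac{\kappa}{L} \sup_{D_s} |g|.
	\end{equation}
	Fix $x \in K$ and suppress it from the notation. Newton's polynomial
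	\[
		Y(t) = \sum_{j=0}^r \binom{t}{j} \Delta^j Y_k
	\]
	satisfies $Y(j) = Y_{k+j}$ for $j = 0, \ldots, r$. On $D_0$ we have $\big|\binom{t}{j}\big| \leq R^j$, and therefore
	\[
		\|Y(t) - \calX\| \leq \frac{\delta}{2} + \sum_{j=1}^r \Big( \frac{\delta}{3} \Big)^j \leq \delta.
	\]
	Now run the recursion \eqref{eq:iter} on functions of $t$:
	\[
		H_0(t) = 0, \qquad H_{s+1}(t) = F\big(Y(t+1), H_s(t+1)\big) - F\big(Y(t), H_s(t)\big).
	\]
	We claim that for $s = 1, \ldots, r$ the function $H_s$ is holomorphic in $D_s$, and
	\[
		|H_s - H_{s-1}| \leq \kappa^s \quad\text{on } D_s.
	\]
	For $s = 1$, apply \eqref{eq:cauchy} to $g = F(Y, 0)$, which is bounded by $L$. Suppose the claim holds up to some
	$s < r$. Then $|H_{s-1}|$ and $|H_s|$ are at most $\kappa/(1 - \kappa) \leq \delta$ on $D_s$. By \eqref{eq:F}, the
	function $g = F(Y, H_s) - F(Y, H_{s-1})$ is holomorphic and bounded by $L \kappa^s$ there. As
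	$H_{s+1}(t) - H_s(t) = g(t+1) - g(t)$, the claim for $s + 1$ follows from \eqref{eq:cauchy}.

	Finally, the integers $0 \leq j \leq r - s$ lie in $D_s$, and at these points $H_s(j) = h_{s,k+j}$ by induction on
	$s$. Taking $t = 0$ in the claim gives $|h_{r,k} - h_{r-1,k}| \leq \kappa^r = (3^{r+1} L/\delta)^r \epsilon_k^r$.
\end{proof}

\section{Christoffel functions} \label{sec:christoffel}
\subsection{General case}
In this subsection the assumptions of Theorem \ref{thm:A} are in force; note that they include \eqref{eq:carleman}. We
write $n_k = kN + i$ and $Y_k = X_{n_k}$, and denote by $\zeta(x) \in \CC_+$ the fixed point of $\calX(x)$.

\begin{proposition}
	\label{prop:density}
	In a neighborhood of $K$ the measure $\mu$ is absolutely continuous with a positive continuous density $\mu'$, and
	$w_{n_k}(x; \zeta(x)) \to \mu'(x)$ uniformly on $K$.
\end{proposition}
\begin{proof}
	The entries of $Y_k$ are polynomials of degree at most $N$. On this finite-dimensional space all norms are
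	equivalent, and pointwise convergence on $K$ implies convergence in norm. So the assumptions of Lemma
	\ref{lem:orbit} hold on some compact interval $I$ containing $K$ in its interior, and $\zeta$ is continuous on $I$.
	Take $z_k$ from that lemma. By Lemma \ref{lem:w}(a) and (b),
	\begin{align*}
		\log w_{n_{k+1}}(x; z_{k+1}) - \log w_{n_k}(x; z_k)
		&= \log w_{n_{k+1}}(x; z_{k+1}) - \log w_{n_{k+1}}(x; Y_k \cdot z_k) \\
		&= O\big( |z_{k+1} - Y_k \cdot z_k| \big).
	\end{align*}
	Hence $\log w_{n_k}(x; z_k(x))$ converges uniformly on $I$. Since $z_k \to \zeta$, Lemma \ref{lem:w}(b) shows that
	the continuous functions $\log w_{n_k}(x; \zeta(x))$ do too. Thus $w_{n_k}(x; \zeta(x))$ tends uniformly on $I$ to a
	positive continuous function $f$.

	If $\zeta$ is constant, as it is for periodic modulations, then Lemma \ref{lem:w}(c) already says that
	$\mathrm{d}\mu = f \ud x$ inside $I$. In general we freeze $\zeta$ locally. Let $\epsilon > 0$, let $g \geq 0$ be
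	continuous with support inside $I$, and let $x_0 \in \supp g$. If the diameter of $\supp g$ is small enough in terms
	of $\epsilon$, then by Lemma \ref{lem:w}(b) the ratio $w_n(x; \zeta(x_0))/w_n(x; \zeta(x))$ lies in
	$[e^{-\epsilon}, e^\epsilon]$ for all $n$ and all $x \in \supp g$. Lemma \ref{lem:w}(c) with $z = \zeta(x_0)$ gives
	\[
		e^{-\epsilon} \int g f \ud x \leq \int g \ud \mu \leq e^{\epsilon} \int g f \ud x.
	\]
	A partition of unity removes the restriction on the diameter, and we let $\epsilon \to 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
	Put $\gamma_k = 1/a_{n_k - 1}$ and $\Gamma_n = \gamma_1 + \dots + \gamma_n$. We have $\Gamma_n \to \infty$, and
	$\gamma_{k+1}/\gamma_k \to 1$ implies $\gamma_{n+1} = o(\Gamma_n)$. Let
	\[
		v_k = (p_{n_k - 1}, p_{n_k})^t, \qquad \phi_k = (-\zeta, 1) \, v_k = p_{n_k} - \zeta p_{n_k - 1}.
	\]
	Proposition \ref{prop:density} says that
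	\begin{equation}
		\label{eq:modulus}
		|\phi_k|^2 = \frac{\Im \zeta}{\pi \mu'} \gamma_k + o(\gamma_k).
	\end{equation}
	From $\Im \phi_k = -p_{n_k - 1} \Im \zeta$ and $\Im (\bar{\zeta} \phi_k) = -p_{n_k} \Im \zeta$ we get
	$\|v_k\|^2 = O(\gamma_k)$ and
	\begin{equation}
		\label{eq:square}
		2 (\Im \zeta)^2 p_{n_k}^2 = |\zeta|^2 |\phi_k|^2 - \Re \big( \bar{\zeta}^2 \phi_k^2 \big).
	\end{equation}
	We show that the last term averages to zero. By \eqref{eq:fix}, $(-\zeta, 1) \calX = \lambda (-\zeta, 1)$ with
	$\lambda = [\calX]_{2,2} - \zeta [\calX]_{1,2}$. The function $\lambda$ is continuous and nowhere real, so
	$\min_K |1 - \lambda^2| > 0$. Since $v_{k+1} = Y_k v_k$,
	\begin{equation}
		\label{eq:rotation}
		\phi_{k+1} - \lambda \phi_k = (-\zeta, 1) (Y_k - \calX) v_k = o(\sqrt{\gamma_k}).
	\end{equation}
	Hence $\phi_{k+1}^2 - \lambda^2 \phi_k^2 = o(\gamma_k)$, and
	\[
		(1 - \lambda^2) \sum_{k=1}^n \phi_k^2
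		= \phi_1^2 - \phi_{n+1}^2 + \sum_{k=1}^n \big( \phi_{k+1}^2 - \lambda^2 \phi_k^2 \big)
		= o(\Gamma_n).
	\]
	Summing \eqref{eq:square} and using \eqref{eq:modulus}, we arrive at
	\[
		\sum_{k=0}^n p_{n_k}^2 = \frac{|\zeta|^2}{2 \Im \zeta} \cdot \frac{\Gamma_n}{\pi \mu'} + o(\Gamma_n).
	\]
	By \eqref{eq:vieta}, this is the assertion.
\end{proof}

\begin{remark}
	\label{rem:rate}
	For $r = 1$ the proof gives a rate, as does \cite[Section 5.2]{ST}. Let
	$\tau_k = \sum_{j \geq k} \sup_K \|\Delta Y_j\|$. Since $z_k = F(Y_k, 0)$, each of $\|Y_k - \calX\|$,
	$|z_k - \zeta|$ and $\sum_{j \geq k} |Y_j \cdot z_j - z_{j+1}|$ is $O(\tau_k)$. So the errors in \eqref{eq:modulus}
	and \eqref{eq:rotation} are $O(\gamma_k \tau_k)$ and $O(\sqrt{\gamma_k} \, \tau_k)$. Moreover,
	$\Delta \gamma_k = \gamma_k (\det Y_k - 1) = O(\gamma_k \tau_k)$. The final error $o(\Gamma_n)$ thus improves to
	$O\big(1 + \sum_{k=1}^n \gamma_k \tau_k\big)$.
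\end{remark}

\subsection{Application to periodic modulations}
The matrices $\frakX_i(x)$ have determinant one and are conjugate to each other, because
$\frakX_{i+1} \frakB_i = \frakB_i \frakX_i$. If $|\tr \frakX_0(x)| < 2$, their common discriminant is negative, and the
classical formula for the equilibrium measure of a periodic spectrum reads
\begin{equation}
	\label{eq:omega}
	\omega'(x) = \frac{|\tr \frakX_0'(x)|}{\pi N \sqrt{-\discr \frakX_0(x)}},
\end{equation}
see \cite[Chapter 5]{SimonBook} or \cite[formula (3.2)]{VanAssche}. We need it in the following known form (compare
\cite[Section 3]{ST} and \cite{VanAssche}).

\begin{lemma}
	\label{lem:omega}
	If $|\tr \frakX_0(x)| < 2$, then
	\[
		\omega'(x) = \sum_{i=0}^{N-1} \frac{1}{N \alpha_{i-1}} \cdot
		\frac{|[\frakX_i(x)]_{2,1}|}{\pi \sqrt{-\discr \frakX_i(x)}}.
	\]
\end{lemma}
\begin{proof}
	The only non-zero entry of $\frakB_i^{-1} \frakB_i'$ is $-1/\alpha_{i-1}$, in position $(1, 2)$. By the product rule
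	and the cyclicity of the trace,
	\[
		\tr \frakX_0' = \sum_{i=0}^{N-1} \tr \big( \frakX_i \frakB_i^{-1} \frakB_i' \big)
		= -\sum_{i=0}^{N-1} \frac{[\frakX_i]_{2,1}}{\alpha_{i-1}}.
	\]
	All terms have the same sign. Indeed, the $(1, 1)$ entry of $\frakB_i \frakX_i = \frakX_{i+1} \frakB_i$ gives
	$[\frakX_i]_{2,1} = -\frac{\alpha_{i-1}}{\alpha_i} [\frakX_{i+1}]_{1,2}$, while
	$[\frakX_{i+1}]_{1,2} [\frakX_{i+1}]_{2,1} < 0$. Now use \eqref{eq:omega}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
	Fix $i \in \{0, \ldots, N-1\}$ and a compact interval $K$ of positive length. The class $\calD_r$ is closed under
	products, by H\"older's inequality and the Leibniz rule
	\[
		\Delta^j (y_k \tilde{y}_k) = \sum_{l=0}^j \binom{j}{l} \, \Delta^l y_k \, \Delta^{j-l} \tilde{y}_{k+l}.
	\]
	By assumption, $(B_{kN+j} : k \in \NN)$ lies in $\calD_r(K, \GL(2, \RR))$ for each $j \geq 0$, and hence so does
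	$(X_{kN+i} : k \in \NN)$. By \eqref{eq:mod}, the latter sequence converges to the constant matrix $\frakX_i(0)$.

	Again by \eqref{eq:mod}, the ratio of consecutive terms of the divergent series $\sum_j \alpha_j/a_j$ tends to one.
	It follows that $a_{n+N}/a_n \to 1$, that $\rho_{n+1}/\rho_n \to 1$, and that the sum of $N$ consecutive terms is
	asymptotic to $N$ times the last of them. Adding up such blocks, we find
	\[
		\lim_{n \to \infty} \frac{1}{\rho_n} \sum_{1 \leq k \leq (n-i)/N} \frac{1}{a_{kN+i-1}}
		= \frac{1}{N \alpha_{i-1}}.
	\]
	Thus Theorem \ref{thm:A} applies, and uniformly on $K$,
	\[
		\lim_{n \to \infty} \frac{1}{\rho_n} \sum_{0 \leq k \leq (n-i)/N} p_{kN+i}^2(x)
		= \frac{1}{N \alpha_{i-1}} \cdot \frac{|[\frakX_i(0)]_{2,1}|}{\pi \mu'(x) \sqrt{-\discr \frakX_i(0)}}.
	\]
	Sum over $i$ and apply Lemma \ref{lem:omega} at the point $0$.
\end{proof}

\begin{remark}
	\label{rem:periodic}
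	Suppose that \eqref{eq:mod} and the condition on $\tr \frakX_0(0)$ are replaced by $a_n - \alpha_n \to 0$ and
	$b_n - \beta_n \to 0$. Then $X_{kN+i}(x) \to \frakX_i(x)$, and the same proof gives
	$K_n(x, x)/\rho_n \to \omega'(x)/\mu'(x)$ locally uniformly on $\{x \in \RR : |\tr \frakX_0(x)| < 2\}$.
\end{remark}

\section{Christoffel--Darboux kernel} \label{sec:kernel}
An exact identity recovers the whole kernel from its diagonal and the function $w_{n+1}$.

\begin{proof}[Proof of Theorem \ref{thm:C}]
	Let $\zeta_n \in \CC_+$ be the fixed point of $\frakX_{n+1}(0)$, and put $W_n(x) = w_{n+1}(x; \zeta_n)$. In the proof
	of Theorem \ref{thm:B} we checked the assumptions of Theorem \ref{thm:A} for all $i$ and $K$. So, by Proposition
	\ref{prop:density}, $W_n \to \mu'$ locally uniformly on $\RR$, and $\mu'$ is positive and continuous.

	The polynomial $E_n = p_{n+1} - \zeta_n p_n$ has no real zeros, so it has a smooth argument $\theta_n$ on $\RR$. By
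	\eqref{eq:CD} and \eqref{eq:w}, for real $s$ and $t$,
	\[
		\Im \big( E_n(s) \overline{E_n(t)} \big) = \frac{\Im \zeta_n}{a_n} (s - t) K_n(s, t),
		\qquad
		|E_n(s)|^2 = \frac{\Im \zeta_n}{\pi a_n W_n(s)}.
	\]
	Therefore
	\begin{equation}
		\label{eq:sine}
		\sin \big( \theta_n(s) - \theta_n(t) \big) = \pi (s - t) \sqrt{W_n(s) W_n(t)} \, K_n(s, t).
	\end{equation}
	Dividing by $s - t$ and letting $t \to s$ gives $\theta_n'(s) = \pi W_n(s) K_n(s, s)$. By Theorem \ref{thm:B},
	\begin{equation}
		\label{eq:speed}
		\theta_n'/\rho_n \to \pi \omega'(0) \quad\text{locally uniformly on } \RR.
	\end{equation}
	Now take $s = x + u/\rho_n$ and $t = x + v/\rho_n$. By \eqref{eq:sine} and the mean value theorem, for some $\xi$
	between $s$ and $t$ (with $\xi = s$ if $u = v$),
	\[
		\frac{K_n(s, t)}{\rho_n}
		= \frac{\theta_n'(\xi)/\rho_n}{\pi \sqrt{W_n(s) W_n(t)}}
		\sinc \bigg( (u - v) \frac{\theta_n'(\xi)}{\rho_n} \bigg).
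	\]
	For $(x, u, v)$ in a compact set, $W_n(s)$ and $W_n(t)$ tend uniformly to $\mu'(x)$. Together with \eqref{eq:speed},
	this proves the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{deBranges}
L.~de~Branges, \emph{Hilbert spaces of entire functions}, Prentice-Hall, Englewood Cliffs, NJ, 1968.

\bibitem{Carmona}
R.~Carmona, \emph{One-dimensional Schr\"odinger operators with random or deterministic potentials: new spectral types},
J. Funct. Anal. \textbf{51} (1983), 229--258.

\bibitem{ELS}
B.~Eichinger, M.~Luki\'c, and B.~Simanek, \emph{An approach to universality using Weyl $m$-functions},
Ann. of Math. (2) \textbf{203} (2026), no.~2; arXiv:2108.01629.

\bibitem{Fraser}
S.J. Fraser, \emph{The steady state and equilibrium approximations: a geometrical picture},
J. Chem. Phys. \textbf{88} (1988), 4732--4738.

\bibitem{GV}
V.~Gelfreich and A.~Vieiro, \emph{On exponentially accurate approximation of a near the identity map by an autonomous
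flow}, arXiv:2411.03188, 2024.

\bibitem{IL}
A.~Ignjatovi\'c and D.S. Lubinsky, \emph{On an asymptotic equality for reproducing kernels and sums of squares of
orthonormal polynomials}, Progress in approximation theory and applicable complex analysis, Springer Optim. Appl.,
vol. 117, Springer, Cham, 2017, pp.~129--144.

\bibitem{LL}
E.~Levin and D.S. Lubinsky, \emph{Universality limits for exponential weights},
Constr. Approx. \textbf{29} (2009), 247--275.

\bibitem{Lubinsky2008}
D.S. Lubinsky, \emph{Universality limits in the bulk for arbitrary measures on compact sets},
J. Anal. Math. \textbf{106} (2008), 373--394.

\bibitem{Lubinsky2009}
D.S. Lubinsky, \emph{A new approach to universality limits involving orthogonal polynomials},
Ann. of Math. (2) \textbf{170} (2009), 915--939.

\bibitem{Lubinsky2010}
D.S. Lubinsky, \emph{Applications of new Geronimus type identities for real orthogonal polynomials},
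Proc. Amer. Math. Soc. \textbf{138} (2010), 2125--2134.

\bibitem{MNT}
A.~M\'at\'e, P.~Nevai, and V.~Totik, \emph{Szeg\H{o}'s extremum problem on the unit circle},
Ann. of Math. (2) \textbf{134} (1991), 433--453.

\bibitem{Neishtadt}
A.I. Neishtadt, \emph{The separation of motions in systems with rapidly rotating phase},
J. Appl. Math. Mech. \textbf{48} (1984), 133--139.

\bibitem{Remling}
C.~Remling, \emph{The absolutely continuous spectrum of Jacobi matrices},
Ann. of Math. (2) \textbf{174} (2011), 125--171.

\bibitem{Schmudgen}
K.~Schm\"udgen, \emph{The moment problem}, Graduate Texts in Mathematics, vol. 277, Springer, Cham, 2017.

\bibitem{Simon2007}
B.~Simon, \emph{Orthogonal polynomials with exponentially decaying recursion coefficients},
Probability and mathematical physics, CRM Proc. Lecture Notes, vol.~42, Amer. Math. Soc., 2007, pp.~453--463;
arXiv:math/0603099.

\bibitem{SimonBook}
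B.~Simon, \emph{Szeg\H{o}'s theorem and its descendants}, Princeton University Press, 2010.

\bibitem{Stolz}
G.~Stolz, \emph{Spectral theory for slowly oscillating potentials I. Jacobi matrices},
Manuscripta Math. \textbf{84} (1994), 245--260.

\bibitem{ST2020}
G.~\'Swiderski and B.~Trojan, \emph{Asymptotics of orthogonal polynomials with slowly oscillating recurrence
coefficients}, J. Funct. Anal. \textbf{278} (2020), no.~3, 108326; arXiv:1902.02341.

\bibitem{ST}
G.~\'Swiderski and B.~Trojan, \emph{Asymptotic behaviour of Christoffel--Darboux kernel via three-term recurrence
relation I}, Constr. Approx. \textbf{54} (2021), 49--116; numbering as in arXiv:1909.09107.

\bibitem{Totik2000}
V.~Totik, \emph{Asymptotics for Christoffel functions for general measures on the real line},
J. Anal. Math. \textbf{81} (2000), 283--303.

\bibitem{Totik2009}
V.~Totik, \emph{Universality and fine zero spacing on general sets}, Ark. Mat. \textbf{47} (2009), 361--391.

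\bibitem{VanAssche}
W.~Van~Assche, \emph{Christoffel functions and Tur\'an determinants on several intervals},
J. Comput. Appl. Math. \textbf{48} (1993), 207--223.

\end{thebibliography}

\end{document}
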